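\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
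\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Gaussian Fluctuations of Deformed Wigner Matrices via Nested Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorems of Ji and Lee for linear spectral statistics of $W=N^{-1/2}A+\vartheta V$, where $N^{-1/2}A$ is a Wigner matrix and $V$ is a deterministic or random diagonal matrix. We build $W$ one row at a time and move the spectral parameter at each step. The centered log-determinant then becomes a martingale plus a drift, and a single Taylor expansion yields both the limiting mean and the limiting variance. No local law, rigidity estimate, tightness argument or one-cut condition is used.
\end{abstract}

\section{Introduction}

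A sum of $N$ independent variables typically fluctuates on the scale $\sqrt N$. The eigenvalues $\lambda_1,\dots,\lambda_N$ of a Wigner matrix are far more rigid: for a regular test function $\varphi$, the linear spectral statistic $\sum_i\varphi(\lambda_i)$ has Gaussian fluctuations of order one. This has been proved by resolvent, martingale and Fourier methods; see \cite{KKP,BY,LyP,Sh}.

We consider the deformed Wigner matrix $W=N^{-1/2}A+\vartheta_NV$ with $V$ diagonal. Pastur \cite{Pa} identified its limiting spectral distribution, which is the free convolution of the semicircle law with that of the deformation. Ji and Lee \cite{JL} found the fluctuations. For deterministic $V$ they are Gaussian of order one, with an explicit mean and variance. For $V$ with i.i.d.\ entries they are Gaussian of order $\sqrt N\vartheta_N$. These results hold for test functions that are analytic near the limiting spectrum, and for $C^2_c$ test functions if the statistic is centered at its expectation.

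The proof in \cite{JL} combines the martingale method of Bai and Yao \cite{BY} with the local law and rigidity estimates of \cite{LSSY}. Li, Schnelli and Xu \cite{LSX} use local laws and cumulant expansions, and also reach mesoscopic scales. The work closest to ours is that of Dallaporta and F\'evrier \cite{DF}. For deterministic $V$ they removed the local law and the one-cut condition, assuming only $4+\epsilon$ moments and Sobolev regularity of $\varphi$. (We do not try to match those two assumptions.) They follow the scheme of \cite{BY}, which has two main computations. The variance comes from the Doob martingale of the trace of the resolvent, whose bracket contains products of conditional expectations of resolvents. The mean comes from a separate second-order expansion. Both are then extended to other test functions by Sobolev estimates.

We replace the two computations by one. Let $W^{[k]}$ be the upper left $k\times k$ corner of $W$. The ratio $\det(W^{[k]}-\zeta)/\det(W^{[k-1]}-\zeta)$ is a Schur complement, which involves only the first $k$ rows and columns. The logarithms of these ratios are not martingale differences, because the fluctuation of $\Tr(W^{[k-1]}-\zeta)^{-1}$ feeds back into them. The feedback cancels if $\zeta$ is moved by an explicit deterministic amount of order $1/N$ at each step; see \eqref{eq:step}. The remaining first-order term is a martingale difference, and the second-order term gives the mean. The bracket contains only products of ordinary resolvents of one matrix, so the resolvent identity evaluates it. All errors are polynomial in $1/|\im z|$. We can therefore integrate against the test function first and apply the scalar martingale central limit theorem once. The absence of outlying eigenvalues is a consequence of the argument.

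Several ingredients have a history. Telescoping a log-determinant into a martingale goes back to Girko \cite{Gi} for matrices with independent entries; see also \cite{BPZ}. It was used for tridiagonal models in \cite{TV,ABZ,LaP}, and Lambert and Paquette \cite{LaP} derive from it the central limit theorem for Gaussian $\beta$-ensembles. Our moving parameter is a discrete form of the method of characteristics \cite{Pa,HL,vSW}, with the size of the corner playing the role of time. We have not found this combination in the literature. The use of polynomial resolvent bounds and a cutoff function to exclude outliers is due to Haagerup and Thorbj\o rnsen \cite{HT}. Almost analytic extensions were used for linear statistics in \cite{NY}, and the final density argument is that of Shcherbina \cite{Sh}. Lemma~\ref{lem:apriori} is a standard type of estimate \cite{KKP,DF}, and Lemma~\ref{lem:edge} follows Biane \cite{Bi}. We prove both for completeness.

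Section~\ref{sec:results} states the theorems. Section~\ref{sec:strategy} reduces them to two propositions and lists the preliminary lemmas. The propositions are proved in Sections~\ref{sec:det} and~\ref{sec:rand}, and the lemmas in Appendix~\ref{sec:app}.

\begin{notation}
Constants $C$ do not depend on $N$ and may change from line to line. For a square matrix $B$ of \emph{any} size we write $\tr B=N^{-1}\Tr B$. The operator and Hilbert--Schmidt norms are $\|B\|$ and $\|B\|_{\HS}$. Logarithms are principal.
\end{notation}

\section{Definitions, Assumptions and Main Results}\label{sec:results}

\subsection{Definitions}

\begin{assumption}\label{as:A}
The $N\times N$ matrix $A$ is real symmetric. Its entries $A_{ij}$, $i\le j$, are independent and centered, with uniformly bounded eighth moments. They satisfy $\E A_{ii}^2=w_2$ and, for $i<j$, $\E A_{ij}^2=1$ and $\E A_{ij}^4=w_4$. We set $\kappa=w_4-3$.
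\end{assumption}

\begin{assumption}\label{as:V}
Let $\nu$ be a compactly supported probability measure, and let $I_\nu$ be the convex hull of its support. Let $0\le\vartheta_N\to\vartheta_\infty<\infty$. The matrix $V=\diag(v_1,\dots,v_N)$, whose entries may depend on $N$, is of one of two types.
\begin{enumerate}
\item[(D)] $V$ is \textbf{deterministic}, $\wh\nu_N=N^{-1}\sum_i\delta_{v_i}\to\nu$ weakly, and $\max_i\dist(v_i,I_\nu)\to0$.
\item[(R)] $V$ is \textbf{random}, the $v_i$ are i.i.d.\ with law $\nu$ and independent of $A$, and $\sqrt N\vartheta_N\to\infty$.
\end{enumerate}
\end{assumption}

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $W=N^{-1/2}A+\vartheta_NV$, and put $d_i=\vartheta_Nv_i$. The Stieltjes transform of a finite measure $\mu$ is $m_\mu(z)=\int(x-z)^{-1}\dd\mu(x)$.

\begin{lemma}[\cite{Pa,Bi}]
For a compactly supported probability measure $\mu$, there is a unique analytic function $s:\C^+\to\C^+$ with
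\begin{equation}\label{eq:pastur}
s(z)=m_\mu(z+s(z)).
\end{equation}
It is the Stieltjes transform of a compactly supported probability measure, denoted by $\rho_{sc}\boxplus\mu$.
\end{lemma}

Let $\mu_N=N^{-1}\sum_i\delta_{d_i}$, and let $\nu^\vartheta$ be the image of $\nu$ under $x\mapsto\vartheta x$. We write
\[
\wh\rho=\rho_{sc}\boxplus\mu_N,\qquad \rho^\vartheta=\rho_{sc}\boxplus\nu^\vartheta,
\]
with Stieltjes transforms $\wh m$ and $m^\vartheta$, and we set $\wh\omega=z+\wh m$ and $\omega^\vartheta=z+m^\vartheta$. The superscript is dropped when $\vartheta=\vartheta_\infty$. Let $J=[L_-,L_+]$ be the convex hull of $\supp\rho$. Define
\[
I(z_1,z_2)=\int\frac{\dd\nu(x)}{(\vartheta_\infty x-\omega(z_1))(\vartheta_\infty x-\omega(z_2))},\qquad
\Psi(t)=(w_2-2)t+\frac\kappa2t^2-2\log(1-t).
\]
By Lemma~\ref{lem:edge} below, $I$ is analytic on $(\C\setminus J)^2$ and $|I|<1$ there. We may therefore put
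\begin{equation}\label{eq:kernels}
\Gamma(z_1,z_2)=\partial_{z_1}\partial_{z_2}\Psi(I(z_1,z_2)),\qquad
\beta(z)=-\tfrac12\log(1-I(z,z))-\tfrac12\Psi(I(z,z)),\qquad b=-\beta'.
\end{equation}
Differentiating \eqref{eq:pastur} gives $I(z,z)=m'/(1+m')$. Hence, with $\partial_j=\partial_{z_j}$,
\begin{align*}
b&=\frac{m''}{2(1+m')^2}\Big[w_2-1+m'+\kappa\frac{m'}{1+m'}\Big],\\
\Gamma&=(w_2-2)\partial_1\partial_2I+\kappa\big(I\,\partial_1\partial_2I+\partial_1I\,\partial_2I\big)
+\frac{2\big(\partial_1I\,\partial_2I+(1-I)\partial_1\partial_2I\big)}{(1-I)^2},
\end{align*}
which are the explicit formulae of \cite{JL}. For random $V$ the relevant kernel is
\begin{equation}\label{eq:Gtilde}
\wt\Gamma(z_1,z_2)=\begin{cases}
\vartheta_\infty^{-2}\,\omega'(z_1)\omega'(z_2)\big(I(z_1,z_2)-m(z_1)m(z_2)\big),&\vartheta_\infty>0,\\
\Var(v_1)\,m_{sc}'(z_1)m_{sc}'(z_2),&\vartheta_\infty=0,
\end{cases}
\end{equation}
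where $m_{sc}=m^0$ is the Stieltjes transform of the semicircle law $\rho_{sc}$.

\subsection{Statement of the results}

Assumption~\ref{as:A} is in force throughout. Define
\[
T_N(\varphi)=\sum_i\varphi(\lambda_i)-N\int\varphi\,\dd\wh\rho,\qquad
S_N(\varphi)=\frac1{\sqrt N\vartheta_N}\Big(\sum_i\varphi(\lambda_i)-N\int\varphi\,\dd\rho^{\vartheta_N}\Big).
\]
For $\varphi$ analytic near $J$, let $\caC$ be a positively oriented rectangle around $J$ that lies, with its interior, in the domain of analyticity.

\begin{theorem}\label{thm:det}
Assume {\rm(D)}. Let $\varphi:\R\to\R$ be bounded, measurable, and analytic near $J$. Then $T_N(\varphi)$ converges in distribution to a Gaussian variable with mean and variance
\[
\caM(\varphi)=-\frac1{2\pi\ii}\oint_\caC\varphi(z)b(z)\,\dd z,\qquad
\caV(\varphi)=\frac1{(2\pi\ii)^2}\oint_\caC\oint_\caC\varphi(z_1)\varphi(z_2)\Gamma(z_1,z_2)\,\dd z_1\dd z_2 .
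\]
\end{theorem}

\begin{theorem}\label{thm:rand}
Assume {\rm(R)}, and let $\varphi$ be as above. Then $S_N(\varphi)$ converges in distribution to a centered Gaussian variable. Its variance $\wt\caV(\varphi)$ is given by the formula for $\caV(\varphi)$ with $\wt\Gamma$ in place of $\Gamma$.
\end{theorem}

\begin{theorem}\label{thm:C2}
The forms $\caV$ and $\wt\caV$ extend to quadratic forms on $C_c^2(\R)$ that are continuous in the $C^2$ norm. Let $\varphi\in C^2_c(\R)$ be real. Under {\rm(D)}, $T_N(\varphi)-\E T_N(\varphi)$ converges in distribution to a centered Gaussian variable with variance $\caV(\varphi)$. Under {\rm(R)}, the same holds for $S_N(\varphi)-\E S_N(\varphi)$ with variance $\wt\caV(\varphi)$.
\end{theorem}

\begin{remark}
For $\vartheta_\infty=0$, integration by parts gives
\[
\wt\caV(\varphi)=\Var(v_1)\Big(\int\varphi'\,\dd\rho_{sc}\Big)^2=\Var(v_1)\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(2\cos t)\cos t\,\dd t\Big)^2 .
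\]
\end{remark}

\begin{remark}
These statements contain the three theorems of \cite{JL}. There all moments of the entries are bounded, and $\varphi$ is continuous with compact support. The only point to check is the last condition in (D). It is assumed in \cite{JL} that $m_{\wh\nu_N}-m_\nu=O(N^{-\alpha_0})$ on compact sets disjoint from $\supp\nu$; these sets may meet the real axis, as is made explicit in \cite[Assumption~2.2]{LSX}. It is also assumed that $\int(v-x)^{-2}\dd\wh\nu_N(v)>1$ for $x$ in the convex hull of the $v_i$. Let $r=\max I_\nu$ and $0<\epsilon<1$. Since each $v_i$ is a pole of $m_{\wh\nu_N}$, for large $N$ none lies in $[r+\epsilon,r+3]$. A point $v_i>r+3$ would then violate the second hypothesis at $x=r+2$. The left end is symmetric. See also Remark~\ref{rem:outliers}.
\end{remark}

\section{Strategy of the Proof}\label{sec:strategy}

\begin{notation}\label{not:P}
Spectral parameters lie in $\C\setminus\R$, and $\eta=|\im z|$. If there are two of them, $\eta$ is the smaller value. The letter $P$ denotes a quantity $C(1+\eta^{-1})^C$, where $C$ is independent of $N$, of the indices $j,k$, and of the spectral parameters. For random functions $X,X'$ we write
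\begin{itemize}
\item $X=\caO(a_N)$ if $\E|X|\le Pa_N$;
\item $X\approx X'$ if $\E|X-X'|\le P$, and $\E|X-X'|\to0$ for all fixed spectral parameters.
\end{itemize}
For analytic functions, these relations and moment bounds of the form $\E|X|^p\le Pa_N$ may be differentiated. This follows from Cauchy's formula on a circle of radius $\eta/2$ and dominated convergence.
\end{notation}

\subsection{CLT for smooth and analytic test functions}\label{sec:analytic}

Let $\xi_N(z)=T_N((\,\cdot-z)^{-1})$ and $\wt\xi_N(z)=S_N((\,\cdot-z)^{-1})$.

\begin{definition}
We say that $\xi_N$ has a \emph{martingale expansion with mean $b$ and covariance $\Gamma$} if $|b|,|\Gamma|\le P$ and the following holds. For each $N$ there are martingale differences $Y_1(z),\dots,Y_N(z)$ for a filtration $(\caF_k)$, analytic in $z$ and with $Y_k(\bar z)=\overline{Y_k(z)}$, such that
\begin{equation}\label{eq:expansion}
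\xi_N\approx b+\sum_{k=1}^NY_k,\qquad
\sum_{k=1}^N\E_{k-1}[Y_k(z_1)Y_k(z_2)]\approx\Gamma(z_1,z_2),\qquad \E|Y_k|^4\le PN^{-2}.
\end{equation}
Here $\E_k=\E[\,\cdot\,|\caF_k]$.
\end{definition}

\begin{proposition}\label{prop:det}
Under {\rm(D)}, $\xi_N$ has a martingale expansion with mean $b$ and covariance $\Gamma$.
\end{proposition}

\begin{proposition}\label{prop:rand}
Under {\rm(R)}, $\wt\xi_N$ has a martingale expansion with mean $0$ and covariance $\wt\Gamma$.
\end{proposition}

We now deduce the theorems, using the lemmas of Section~\ref{sec:prelim}. We write the argument for $T_N$. For $S_N$, replace $\xi_N,b,\Gamma,\wh\rho$ by $\wt\xi_N,0,\wt\Gamma,\rho^{\vartheta_N}$, and keep the factor $(\sqrt N\vartheta_N)^{-1}$.

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:rand}]
\emph{Smooth functions.} Fix an integer $p$ larger than the exponents in the bounds $P$ above. An \emph{extension} of a real $\varphi\in C_c^\infty(\R)$ is a function $\wt\varphi\in C_c^\infty(\C)$ that equals $\varphi$ on $\R$, commutes with conjugation, and satisfies $|\bar\partial\wt\varphi|\le C\eta^p$. The standard one is
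\[
\wt\varphi(x+\ii y)=\theta(y)\sum_{j=0}^p\varphi^{(j)}(x)\frac{(\ii y)^j}{j!},
\]
where $\theta$ is an even cutoff equal to $1$ near $0$. Put $\langle f\rangle=\pi^{-1}\int_\C f\,\bar\partial\wt\varphi\,\dd^2z$. The Cauchy--Pompeiu formula says that $\varphi(x)=\langle(x-\cdot\,)^{-1}\rangle$, so $T_N(\varphi)=\langle\xi_N\rangle$. The variables $y_k=\langle Y_k\rangle$ are real martingale differences. By \eqref{eq:expansion} and dominated convergence,
\[
T_N(\varphi)-\langle b\rangle-\sum_ky_k\to0\quad\text{and}\quad
\sum_k\E_{k-1}y_k^2\to\langle\langle\Gamma\rangle\rangle\quad\text{in }L^1,\qquad\sum_k\E y_k^4\le\frac CN,
\]
where $\langle\langle\cdot\rangle\rangle$ is $\langle\cdot\rangle$ applied in both variables. Lemma~\ref{lem:clt} gives
\begin{equation}\label{eq:smooth}
T_N(\varphi)\Rightarrow\mathcal N\big(\langle b\rangle,\langle\langle\Gamma\rangle\rangle\big),\qquad \E T_N(\varphi)\to\langle b\rangle .
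\end{equation}

\emph{Analytic functions.} Let $\varphi$ be as in the theorems. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $J$, such that its standard extension $\wt\chi$ is supported in a thin rectangle around $J$ on which $\varphi$ is analytic. Then $\wt\chi\varphi$ is an extension of $\chi\varphi$, and it equals $\varphi$ in a complex neighborhood of $J$. For this extension, Green's formula gives
\[
\langle f\rangle=-\frac1{2\pi\ii}\oint_\caC\varphi f\,\dd z\qquad\text{for $f$ analytic on }\C\setminus J.
\]
So \eqref{eq:smooth} shows that $T_N(\chi\varphi)$ has the limit claimed for $T_N(\varphi)$. Taking $\varphi\equiv1$ also shows that $\E T_N(\chi)\to\caM(1)$, and $\caM(1)=0$ because $b=-\beta'$ on $\C\setminus J$. By Lemma~\ref{lem:edge}(ii), $\chi=1$ on $\supp\wh\rho$ for large $N$. Therefore
\[
\E\big|T_N((1-\chi)\varphi)\big|\le\|\varphi\|_\infty\,\E\sum_i(1-\chi(\lambda_i))=-\|\varphi\|_\infty\,\E T_N(\chi)\to0 .\qedhere
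\]
\end{proof}

\begin{remark}\label{rem:outliers}
The last condition in (D) is used only in the final display. It can be replaced by the assumption, described in the introduction of \cite{JL}, that each neighborhood of $J$ contains all the $\lambda_i$ with probability tending to one. Indeed, $\caM(1)=\caV(1)=0$, so $T_N(\chi)\to0$ in probability. With probability tending to one, $T_N(\chi)$ equals the constant $N\int(1-\chi)\dd\wh\rho$. This constant thus tends to $0$, and $T_N((1-\chi)\varphi)\to0$ in probability.
\end{remark}

\subsection{Extension to $C^2$ test functions}

\begin{proof}[Proof of Theorem~\ref{thm:C2}]
Lemma~\ref{lem:var} gives $\Var T_N(\varphi)\le C\|\varphi\|_{C^2}^2$ under (D), and the same bound for $S_N$ under (R). By \eqref{eq:smooth}, the centered statistic of $\psi\in C_c^\infty$ converges to a centered Gaussian variable. Its variance is a nonnegative quadratic form $Q(\psi)$, and $Q(\psi)\le C\|\psi\|_{C^2}^2$ by Fatou's lemma. So $Q$ extends continuously to $C_c^2$.

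For $\varphi\in C^2_c$, the characteristic functions at $t$ of the centered statistics of $\varphi$ and $\psi$ differ by at most $C|t|\|\varphi-\psi\|_{C^2}$. Letting $N\to\infty$ and then $\psi\to\varphi$ proves convergence to $\mathcal N(0,Q(\varphi))$. If $\varphi$ is also analytic near $J$, then $Q(\varphi)=\caV(\varphi)$, because centering does not change the modulus of a characteristic function.
\end{proof}

\subsection{Preliminary results}\label{sec:prelim}

We quote the following two lemmas. The only other probabilistic input is the Efron--Stein inequality, recalled in Appendix~\ref{sec:app}.

\begin{lemma}[Martingale CLT, {\cite[Theorem~35.12]{Bil}}]\label{lem:clt}
Let $(y_k)_{k\le N}$ be a triangular array of real martingale differences. Suppose that $\sum_k\E y_k^4\to0$ and that $\sum_k\E_{k-1}y_k^2$ converges in $L^1$ to a constant $\sigma^2$. Then $\sum_ky_k\Rightarrow\mathcal N(0,\sigma^2)$.
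\end{lemma}

The case $\sigma=0$ is immediate, since then $\E(\sum_k y_k)^2\to0$.

\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $h$ consist of some of the off-diagonal entries in the $k$-th column of $N^{-1/2}A$. For a deterministic complex symmetric matrix $B$ of matching size, put $q(B)=N^{-1/2}A_{kk}-h^{\mathsf T}Bh+\tr B$. Then $\E q(B)=0$, and
\[
\E|q(B)|^4\le\frac{C(1+\|B\|)^4}{N^2},\qquad
N\,\E[q(B)q(B')]=w_2+2\tr BB'+\frac\kappa N\sum_jB_{jj}B'_{jj}.
\]
\end{lemma}

The identity follows by expanding the product, and the bound is the case $p=4$ of \cite[Lemma~B.26]{BS}.

We also recall Schur's formula. Let $X$ be real symmetric, and let $X^{(j)}$ be $X$ without row and column $j$. Let $h$ be the $j$-th column without $X_{jj}$, and let $R,R^{(j)}$ be the resolvents at $z\in\C^+$. Then
\begin{equation}\label{eq:schur}
\frac{\det(X-z)}{\det(X^{(j)}-z)}=\frac1{R_{jj}}=X_{jj}-z-h^{\mathsf T}R^{(j)}h .
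\end{equation}
The imaginary part of the right side is $-\eta(1+|R^{(j)}h|^2)\le-\eta$. Taking the logarithmic derivative therefore gives $|\Tr R-\Tr R^{(j)}|\le1/\eta$.

The remaining four lemmas are proved in Appendix~\ref{sec:app}.

\begin{lemma}[Stability]\label{lem:stab}
Let $\mu$ be a positive measure of mass at most $1$, and let $z\in\C^+$. Suppose that $\im s\ge0$ and $s=m_\mu(z+s)$. Then
\begin{enumerate}[\rm(i)]
\item $\int|x-z-s|^{-2}\dd\mu(x)\le(1+\eta)^{-1}$;
\item $|u-s|\le P\,|u-m_\mu(z+u)|$ whenever $\im u\ge0$ and $|u|\le1/\eta$.
\end{enumerate}
\end{lemma}

Taking $u=m(z)$ in (ii) shows that $m^{\vartheta_N}(z)\to m(z)$, and that $\wh m(z)\to m(z)$ under (D).

\begin{lemma}[Outside the spectrum]\label{lem:edge}
{\rm(i)} The function $I$ is analytic on $(\C\setminus J)^2$, and $|I|<1$ there.

{\rm(ii)} For large $N$, any given neighborhood of $J$ contains $\supp\rho^{\vartheta_N}$. Under {\rm(D)} it also contains $\supp\wh\rho$.
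\end{lemma}

Recall that $W^{[k]}$ is the upper left $k\times k$ corner of $W$. In the next two lemmas the $d_j$ are arbitrary deterministic real numbers unless stated otherwise, and the constants do not depend on them.

\begin{lemma}[Variance bound]\label{lem:var}
For $\varphi\in C^2(\R)$ and $k\le N$,
\[
\Var\Tr\varphi(W^{[k]})\le C\big(\|\varphi'\|_\infty^2+\|\varphi''\|_\infty^2\big).
\]
Under {\rm(R)} the same holds with $N\vartheta_N^2\Var(v_1)\|\varphi'\|_\infty^2$ added on the right.
\end{lemma}

\begin{lemma}[Global law]\label{lem:apriori}
Let $z\in\C^+$, $k\le N$ and $R=(W^{[k]}-z)^{-1}$. Suppose that $\im s\ge0$ and $s=N^{-1}\sum_{j\le k}(d_j-z-s)^{-1}$. Then, for $j\le k$,
\[
\E|\tr R-s|^2\le PN^{-2},\qquad \E\big|R_{jj}-(d_j-z-s)^{-1}\big|^2\le PN^{-1}.
\]
\end{lemma}

\section{Proof of Proposition~\ref{prop:det}}\label{sec:det}

\subsection{The moving spectral parameter}

For $z\in\C\setminus\R$ and $0\le k\le N$ define
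\[
g_j=\frac1{d_j-\wh\omega(z)},\qquad s_k=\frac1N\sum_{j\le k}g_j,\qquad \zeta_k=\wh\omega(z)-s_k .
\]
These quantities and the ones below are analytic in $z$ and commute with conjugation. In estimates with one spectral parameter we may thus assume $z\in\C^+$.

By \eqref{eq:pastur}, $s_N=\wh m(z)$ and $\zeta_N=z$. Since $\zeta_{k-1}=\zeta_k+g_k/N$ and $\im g_k>0$, we have $\im\zeta_k\ge\eta$ for all $k$. Also $|g_k|,|s_k|\le1/\eta$. Because $\zeta_k+s_k=\wh\omega$, the number $s_k$ solves the equation of Lemma~\ref{lem:apriori} for $W^{[k]}$ at the point $\zeta_k$.

Let $\caF_k=\sigma(A_{ij}:i,j\le k)$ and $h_k=N^{-1/2}(A_{1k},\dots,A_{k-1,k})^{\mathsf T}$, and set
\[
G_k=(W^{[k-1]}-\zeta_k)^{-1},\qquad \delta_k=\tr G_k-s_k,\qquad
q_k=N^{-1/2}A_{kk}-h_k^{\mathsf T}G_kh_k+\tr G_k .
\]
The matrix $G_k$ is $\caF_{k-1}$-measurable, so Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:q}
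\E_{k-1}q_k=0,\qquad \E|q_k|^4\le PN^{-2}.
\end{equation}
Apply Lemma~\ref{lem:apriori} to $W^{[k-1]}$ at $\zeta_{k-1}$. Passing from $(\zeta_{k-1},s_{k-1})$ to $(\zeta_k,s_k)$ changes $s$, and the resolvent in norm, by at most $P/N$. Hence
\begin{equation}\label{eq:delta}
\E|\delta_k|^2\le PN^{-2},\qquad \E|(G_k)_{jj}-g_j|^2\le PN^{-1}\quad(j<k).
\end{equation}
We also have $|\delta_k|\le2/\eta$.

\subsection{One step of the log-determinant}

Let $\Lambda_k(\zeta)=\Tr\log(W^{[k]}-\zeta)$, with $\Lambda_0=0$, and define
\[
F_k(z)=\Lambda_k(\zeta_k)-\sum_{j\le k}\log(d_j-\wh\omega)-\frac N2s_k^2 .
\]
Then $F_0=0$. Since $\wh\omega'=1+\wh m'$,
\begin{equation}\label{eq:Fprime}
F_N'=-\Tr(W-z)^{-1}+N\wh m\,\wh\omega'-N\wh m\,\wh m'=-\xi_N .
\end{equation}

By \eqref{eq:schur}, $\Lambda_k(\zeta)-\Lambda_{k-1}(\zeta)$ is the logarithm of the Schur complement. The branches agree, because both functions are analytic on $\C^+$ and their difference tends to $0$ as $\zeta\to\ii\infty$. At $\zeta=\zeta_k$ the Schur complement equals $g_k^{-1}+q_k-\delta_k$. Both this number and $g_k^{-1}=d_k-\wh\omega$ lie in the half-plane $\{\im\le-\eta\}$, where the third derivative of $\log$ is at most $2\eta^{-3}$ in modulus. Taylor's formula, \eqref{eq:q} and \eqref{eq:delta} give the first of the following three lines:
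\begin{align*}
\Lambda_k(\zeta_k)-\Lambda_{k-1}(\zeta_k)-\log(d_k-\wh\omega)&=g_kq_k-g_k\delta_k-\frac12g_k^2q_k^2+\caO(N^{-3/2}),\\
\Lambda_{k-1}(\zeta_k)-\Lambda_{k-1}(\zeta_{k-1})&=g_k\tr G_k+\frac{g_k^2}{2N}\tr G_k^2+\caO(N^{-2}),\\
-\frac N2(s_k^2-s_{k-1}^2)&=-g_ks_k+\frac{g_k^2}{2N}.
\end{align*}
The second line is Taylor's formula at $\zeta_k$ with increment $g_k/N$, and the third is exact. When we add the three lines, the terms $-g_k\delta_k$, $g_k\tr G_k$ and $-g_ks_k$ cancel:
\begin{equation}\label{eq:step}
F_k-F_{k-1}=g_kq_k+\frac{g_k^2}2\Big(\frac{1+\tr G_k^2}N-q_k^2\Big)+\caO(N^{-3/2}).
\end{equation}
By \eqref{eq:q}, the martingale $\sum_kg_k^2(q_k^2-\E_{k-1}q_k^2)$ has second moment at most $P/N$. Summing \eqref{eq:step} therefore gives
\begin{equation}\label{eq:sum}
F_N\approx\sum_kg_kq_k+\frac1{2N}\sum_kg_k^2(1+\tr G_k^2)-\frac12\sum_k\E_{k-1}(g_kq_k)^2 .
\end{equation}

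\subsection{Mean and covariance}

Put $I_k=I_k(z_1,z_2)=N^{-1}\sum_{j\le k}g_j(z_1)g_j(z_2)$. By Lemma~\ref{lem:stab}(i) and Cauchy--Schwarz, $|I_k|\le(1+\eta)^{-1}$, and the same bound holds for $I$. We claim that
\begin{equation}\label{eq:GG}
\tr G_k(z_1)G_k(z_2)=\frac{I_k}{1-I_k}+\caO(N^{-1}).
\end{equation}
Let $\Delta=\wh\omega(z_1)-\wh\omega(z_2)$. By definition,
\[
s_k(z_1)-s_k(z_2)=\Delta I_k,\qquad \zeta_k(z_1)-\zeta_k(z_2)=\Delta(1-I_k),
\]
and the case $k=N$ shows that $|\Delta|\ge|z_1-z_2|/2$. For $z_1\neq z_2$, the resolvent identity gives
\[
\tr G_k(z_1)G_k(z_2)-\frac{I_k}{1-I_k}=\frac{\delta_k(z_1)-\delta_k(z_2)}{\Delta(1-I_k)} .
\]
By \eqref{eq:delta}, the $L^1$ norm of this is at most $P/(N|z_1-z_2|)$. This proves \eqref{eq:GG} when $|z_1-z_2|\ge\eta/4$. Otherwise, the left side is analytic in $z_2$, so it equals its average over the circle of radius $\eta/2$ about $z_2$. That circle is at distance at least $\eta/4$ from $z_1$ and from $\R$, and the claim follows.

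Lemma~\ref{lem:quad}, \eqref{eq:delta} and \eqref{eq:GG} now give
\[
N\,\E_{k-1}[q_k(z_1)q_k(z_2)]=w_2+\frac{2I_k}{1-I_k}+\kappa I_k+\caO(N^{-1/2})=\Psi'(I_k)+\caO(N^{-1/2}).
\]
Since $g_k(z_1)g_k(z_2)/N=I_k-I_{k-1}$, the sums we need are Riemann sums along the path $I_0=0,I_1,\dots,I_N$. The steps have size at most $P/N$. On the disc $|t|\le(1+\eta)^{-1}$, the functions $\Psi(t)$ and $\log(1-t)$ and their first two derivatives are bounded by $P$. Finally $I_N\to I$, because $\wh\omega\to\omega$ and $\mu_N\to\nu^{\vartheta_\infty}$. Hence
\begin{align}
\sum_k\E_{k-1}\big[(g_kq_k)(z_1)\,(g_kq_k)(z_2)\big]&\approx\sum_k\Psi'(I_k)(I_k-I_{k-1})\approx\Psi(I(z_1,z_2)),\label{eq:cov}\\
\frac1N\sum_kg_k^2(1+\tr G_k^2)&\approx\sum_k\frac{I_k-I_{k-1}}{1-I_k}\approx-\log(1-I(z,z)),\notag
\end{align}
where $z_1=z_2=z$ in the second line. So \eqref{eq:sum} reads
\[
F_N\approx\beta+\sum_kg_kq_k .
\]
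Differentiate this relation, \eqref{eq:cov}, and the bound $\E|g_kq_k|^4\le PN^{-2}$, as allowed by Notational Remark~\ref{not:P}. In view of \eqref{eq:Fprime}, we obtain \eqref{eq:expansion} with $Y_k=-(g_kq_k)'$. Likewise $|\beta|,|\Psi(I)|\le P$ implies $|b|,|\Gamma|\le P$. This proves Proposition~\ref{prop:det}.\qed

\begin{remark}
Let $A$ be complex Hermitian with $\E A_{ij}^2=0$, $\E|A_{ij}|^2=1$ and $\E|A_{ij}|^4=w_4$ for $i<j$. Then $h^{\mathsf T}$ becomes $h^*$, and the variable $t$ in the proof of Lemma~\ref{lem:var} ranges over $\C=\R^2$. Lemma~\ref{lem:quad} holds for all $B$, with $\tr BB'$ in place of $2\tr BB'$ and with $\kappa=w_4-2$. Nothing else changes. The theorems thus hold with $\Psi(t)=(w_2-1)t+\frac\kappa2t^2-\log(1-t)$ in \eqref{eq:kernels}.
\end{remark}

\section{Proof of Proposition~\ref{prop:rand}}\label{sec:rand}

Write $\vartheta=\vartheta_N$, and let $z\in\C^+$ and $\Delta=\wh m-m^\vartheta$. Lemma~\ref{lem:apriori}, applied conditionally on $V$, gives
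\begin{equation}\label{eq:reduce}
\wt\xi_N=\frac{\sqrt N}\vartheta\Delta+\caO\Big(\frac1{\sqrt N\vartheta}\Big).
\end{equation}
To linearize $\Delta$, put
\[
f(z,v)=\frac1\vartheta\Big(\frac1{\vartheta v-\omega^\vartheta}-m^\vartheta\Big),\qquad
D(z)=m_{\mu_N}(\omega^\vartheta)-m^\vartheta=\frac\vartheta N\sum_kf(z,v_k).
\]
By \eqref{eq:pastur}, $f(z,v_k)$ is centered. Up to a term not depending on $v$, the function $f$ equals
\begin{equation}\label{eq:f}
\frac{v}{\omega^\vartheta(\vartheta v-\omega^\vartheta)} .
\end{equation}
Hence $|f|\le P$ on $\supp\nu$, and $\E|D|^2$ and $\E|D'|^2$ are at most $P\vartheta^2/N$. Lemma~\ref{lem:stab}(ii), with $\mu=\mu_N$ and $u=m^\vartheta$, gives $|\Delta|\le P|D|$. Expanding $\wh m=m_{\mu_N}(\omega^\vartheta+\Delta)$ by Taylor's formula, we find
\[
\big(1-m_{\mu_N}'(\omega^\vartheta)\big)\Delta=D+\caO(\vartheta^2/N).
\]
Multiply by $(\omega^\vartheta)'=1+(m^\vartheta)'$, and use $(\omega^\vartheta)'\big(1-m'_{\mu_N}(\omega^\vartheta)\big)=1-D'$. The result is $\Delta=(\omega^\vartheta)'D+\caO(\vartheta^2/N)$. Together with \eqref{eq:reduce}, this gives
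\[
\wt\xi_N\approx\sum_kY_k,\qquad Y_k(z)=N^{-1/2}(\omega^\vartheta)'(z)f(z,v_k).
\]
The $Y_k$ are i.i.d., centered, and bounded by $PN^{-1/2}$, and
\[
\sum_k\E[Y_k(z_1)Y_k(z_2)]=(\omega^\vartheta)'(z_1)(\omega^\vartheta)'(z_2)\int f(z_1,v)f(z_2,v)\,\dd\nu(v).
\]
This is bounded by $P$. We know that $\omega^\vartheta\to\omega$, and hence $(\omega^\vartheta)'\to\omega'$. If $\vartheta_\infty>0$, the limit is the first line of \eqref{eq:Gtilde}. If $\vartheta_\infty=0$, then \eqref{eq:f} tends to $-v/\omega^2$ and $\omega=-1/m_{sc}$. In that case $\omega'/\omega^2=m_{sc}'$, and the limit is the second line of \eqref{eq:Gtilde}. This proves Proposition~\ref{prop:rand}.\qed

\appendix

\section{Proofs of Lemmas in Section~\ref{sec:prelim}}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
For $\im u\ge0$, let
\[
K(u)=\int\frac{\dd\mu(x)}{|x-z-u|^2}=\frac{\im m_\mu(z+u)}{\eta+\im u}.
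\]
Then $|s|^2\le K(s)=\im s/(\eta+\im s)<1$. So $\im s<1$, and (i) follows.

For (ii), let $\delta=u-m_\mu(z+u)$. If $|\delta|>\eta$, then $|u-s|\le2/\eta\le2\eta^{-2}|\delta|$. Otherwise $K(u)=(\im u-\im\delta)/(\eta+\im u)\le1$. We have
\[
\delta=(u-s)\Big(1-\int\frac{\dd\mu(x)}{(x-z-u)(x-z-s)}\Big),
\]
and by Cauchy--Schwarz the integral is at most $(1+\eta)^{-1/2}$ in modulus. Hence $|u-s|\le2(1+\eta^{-1})|\delta|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
We treat the right of the spectrum; the left is symmetric. For a compactly supported probability measure $\mu$, let $r_\mu=\max\supp\mu$ and $\Phi_\mu(w)=w-m_\mu(w)$. Recall that a measure has no mass on an open interval where its Stieltjes transform extends continuously with real values.

(i) Take $\mu=\nu^{\vartheta_\infty}$. On $(L_+,\infty)$ the function $\omega$ is real and analytic with $\omega'>1$. It maps this set onto a half-line, near which $m_\mu=m\circ\omega^{-1}$ extends with real values. Thus for $x>L_+$,
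\begin{equation}\label{eq:outside}
\omega(x)>r_\mu,\qquad \Phi_\mu(\omega(x))=x .
\end{equation}
So $\omega$ maps $\C\setminus J$ into $\C\setminus\supp\mu$, and $I$ is analytic. Differentiating \eqref{eq:outside} gives $I(x,x)=1-1/\omega'(x)<1$. For nonreal $z$, Lemma~\ref{lem:stab}(i) gives $I(z,\bar z)<1$. Now use $|I(z_1,z_2)|^2\le I(z_1,\bar z_1)I(z_2,\bar z_2)$.

(ii) We first show that, for every $\mu$ and every $w>r_\mu$,
\begin{equation}\label{eq:edge}
\max\supp(\rho_{sc}\boxplus\mu)\le\Phi_\mu(w).
\end{equation}
The function $\Phi_\mu$ is convex on $(r_\mu,\infty)$ and tends to infinity. So each $y>\Phi_\mu(w)$ is attained at a point where $\Phi_\mu'>0$. The local inverse $\Phi_\mu^{-1}$ near $y$ is real on the real axis and sends nearby $z\in\C^+$ into $\C^+$. Then $u=\Phi_\mu^{-1}(z)-z$ solves $u=m_\mu(z+u)$ with $\im u\ge0$. By Lemma~\ref{lem:stab}(ii), $u$ is the Stieltjes transform of $\rho_{sc}\boxplus\mu$ at $z$. This transform therefore extends with real values near $y$, which proves \eqref{eq:edge}.

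Now let $x>L_+$ and $w=\omega(x)$, and let $\mu$ be $\nu^{\vartheta_N}$ or, under (D), $\mu_N$. In both cases $\mu\to\nu^{\vartheta_\infty}$ weakly, and $\limsup r_\mu<w$ by \eqref{eq:outside}. Hence $\Phi_\mu(w)\to x$, and \eqref{eq:edge} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that $\Var F\le\sum_a\E\Var_aF$ for a square integrable function $F$ of independent variables. Here $\Var_a$ is the variance in the $a$-th variable with the others fixed. We may assume that $\varphi$ is real. Write $W$ for $W^{[k]}$, and let $L=\|\varphi''\|_\infty$. For real symmetric $B,B'$ with eigenpairs $(\alpha_a,e_a)$ and $(\alpha'_c,e'_c)$,
\[
\|\varphi'(B)-\varphi'(B')\|_{\HS}^2=\sum_{a,c}|\varphi'(\alpha_a)-\varphi'(\alpha_c')|^2(e_a\cdot e_c')^2\le L^2\|B-B'\|_{\HS}^2 .
\]
Fix $i\le j\le k$, and let $X=N^{-1/2}A_{ij}$. Let $E$ have entries $1$ at $(i,j)$ and $(j,i)$, and $0$ elsewhere. The function $f(t)=\Tr\varphi(W+(t-X)E)$ is independent of $X$. Its derivative $f'(t)=\Tr E\varphi'(W+(t-X)E)$ is $2L$-Lipschitz by the last display. Therefore
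\[
|f(X)-f(0)|\le|f'(0)||X|+LX^2,\qquad |f'(0)|\le2|\varphi'(W)_{ij}|+2L|X| .
\]
Since $f'(0)$ is independent of $X$,
\[
\E\Var_{ij}\Tr\varphi(W)\le\E|f(X)-f(0)|^2\le\frac CN\E|\varphi'(W)_{ij}|^2+\frac{CL^2}{N^2}.
\]
Sum over $i\le j$ and use $\|\varphi'(W)\|_{\HS}^2\le N\|\varphi'\|_\infty^2$.

Under (R), $\Tr\varphi(W)$ is $\vartheta_N\|\varphi'\|_\infty$-Lipschitz in each $v_i$. So each $v_i$ contributes at most $\vartheta_N^2\Var(v_1)\|\varphi'\|^2_\infty$ to the Efron--Stein sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Let $u=\E\tr R$ and $a_j=(d_j-z-u)^{-1}$. Then $\im u\ge0$, and $|u|,|a_j|,|R_{jj}|\le1/\eta$. Lemma~\ref{lem:var} gives $\E|\tr R-u|^2\le PN^{-2}$. By \eqref{eq:schur}, $R_{jj}^{-1}=a_j^{-1}+\epsilon_j$, where
\[
\epsilon_j=\big(N^{-1/2}A_{jj}-h^{\mathsf T}R^{(j)}h+\tr R^{(j)}\big)+\big(\tr R-\tr R^{(j)}\big)+\big(u-\tr R\big).
\]
The first term is the quadratic form of Lemma~\ref{lem:quad}, conditionally on $R^{(j)}$. The second is at most $1/(N\eta)$, and the third is centered. Thus $|\E\epsilon_j|\le P/N$ and $\E|\epsilon_j|^2\le P/N$. From
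\[
R_{jj}-a_j=-a_jR_{jj}\epsilon_j=-a_j^2\epsilon_j+a_j^2R_{jj}\epsilon_j^2
\]
we get $\E|R_{jj}-a_j|^2\le P/N$ and $|u-N^{-1}\sum_{j\le k}a_j|\le P/N$. Lemma~\ref{lem:stab}(ii), with $\mu=N^{-1}\sum_{j\le k}\delta_{d_j}$, now gives $|u-s|\le P/N$. Both claims follow.
\end{proof}

\end{document}
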